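\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}\newcommand{\BB}{\mathbb B}
\newcommand{\Fc}{\mathcal F}\newcommand{\Dc}{\mathcal D}
\newcommand{\eps}{\varepsilon}\newcommand{\dd}{\,\mathrm d}
\newcommand{\Var}{\operatorname{Var}}\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\RL}{\mathrm{RL}}\newcommand{\Leb}{\mathrm{Leb}}\newcommand{\id}{\mathrm{id}}
\newcommand{\djb}{\mathrm{db}}\newcommand{\slb}{\mathrm{sb}}
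\newcommand{\dto}{\stackrel{d}{\longrightarrow}}

\title{Extremal types and the block maxima method\\ for seasonal time series with long memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The large-sample theory of the block maxima method rests on mixing and on stationarity within blocks. Environmental records are often modeled with a seasonal cycle, a trend and long memory, and then satisfy neither assumption. A theory for such series is developed. The extremal types theorem is proved, without any mixing condition, for linear processes that are unbounded above and whose coefficients decay marginally faster than is needed for the process to exist. For arbitrary block sizes, the error of the disjoint and sliding probability weighted moment estimators is shown to split into two asymptotically independent Gaussian terms. The first depends on the seasonality, which can remove the entire advantage of sliding blocks. The second is a sample mean of the long memory noise, whose order cannot be improved by any return level estimator. The block sizes for which classical confidence intervals fail are characterized, and valid intervals are constructed.
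\end{abstract}

\section{Introduction}

Return levels of floods and heat waves are usually estimated by fitting a generalized extreme value (GEV) distribution to annual maxima. The justification has two parts. The first is the extremal types theorem, by which GEV laws are the only possible limits of normalized maxima; it holds for stationary sequences under Leadbetter's mixing condition \cite{Lea}. The second is asymptotic normality of the fit when both the block size $r$ and the number of blocks $m$ grow. This is known for independent data \cite{FdH} and under mixing conditions \cite{BS,CPR}, where sliding blocks improve on disjoint ones \cite{BSs,ZVB,BSt}.

B\"ucher and Zanger \cite{BZ} moved this theory closer to environmental data. They showed that the sliding probability weighted moment (PWM) estimator keeps its advantage when the sample consists of independent stationary seasons. They left non-stationarity within seasons and non-constant GEV parameters as open problems, and the estimated trend in their case study is not covered by their theory.

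A further obstacle is long memory, which is regularly reported for river flows and temperatures \cite{Hos,Kos}. A fractionally integrated (FARIMA) series is not strongly mixing \cite[Theorem~18.1.1]{IL}, so both parts of the justification are in doubt. Indeed, maxima of long memory sequences can have non-GEV limits \cite{MY,SW}, and simulations indicate that the usual standard errors can be far too small \cite{Rust}. For linear processes, limits of maxima have been obtained for particular classes of innovations, such as Gaussian \cite{Ber}, regularly varying \cite{DR,KSb} and, with summable coefficients, Weibull-like ones \cite{Roo}. We know of no general extremal types theorem for linear processes, and of no limit theory for GEV fits to their block maxima under long memory.

This paper supplies both parts. Its main results are as follows.
\begin{enumerate}
\item For linear processes that are unbounded above and have polynomially decaying coefficients, every non-degenerate limit of normalized maxima is GEV (Theorem~\ref{th:types}). Only a moment of the innovations is needed.
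\item In a model with seasonality, trend, long memory and a monotone marginal transformation, the error of the PWM estimator is the sum of a local term and of a multiple of the mean of the long memory noise (Theorems~\ref{th:red} and~\ref{th:pwm}). No relation between $r$ and $m$ is imposed. For FARIMA series with more than two moments, the only hypothesis is that the maxima have some non-degenerate limit.
\item The local variance is computed for every seasonal pattern. It never exceeds that of disjoint blocks, but it can exceed the sliding blocks variance of \cite{BZ}, and the gain can vanish altogether (Theorem~\ref{th:season}).
\item Intervals for return levels that ignore the second term are valid if and only if the blocks exceed an explicit size. The order of this term cannot be improved, and data-driven intervals that account for it are given (Section~\ref{sec:rl}).
\end{enumerate}

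The main observation is that the remote past is almost constant across a block, so that it shifts the block maximum without otherwise changing it. Reduction to a sample mean is classical for fixed functions of long memory series \cite{DT,HH}, and we use the martingale projections and couplings of \cite{HH,Wu}. Within extreme value statistics, the closest results concern threshold exceedances: \cite{KS} found a dichotomy for stochastic volatility models, and \cite{SOS} proved a reduction principle for linear processes. Those statistics are sums of functions of one observation, whereas a block maximum depends on the joint law of $r\to\infty$ observations. The independence of our two terms is related to that of sums and maxima of mixing sequences \cite{Hsi}.

Section~\ref{sec:gen} introduces the model and the general results, Section~\ref{sec:pwm} treats PWM estimators, and Section~\ref{sec:ex} verifies the conditions in examples. After a discussion in Section~\ref{sec:con}, the proofs follow in Sections~\ref{sec:proofs} and~\ref{sec:aux}. We write $\|\cdot\|_p$ for the norm of $L^p(\PP)$, $\|\cdot\|$ for that of $L^2(\R)$, and $C$ for constants that do not depend on the sample size.

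\section{A seasonal sampling scheme and some general results}\label{sec:gen}

Let $G=G_\gamma=e^{-\tau}$, where $\tau(z)=(1+\gamma z)^{-1/\gamma}$ on $S_\gamma=\{z:1+\gamma z>0\}$, and let $Z\sim G$. Throughout, $n=mr$ with $r\to\infty$ and $m\to\infty$. We call the time points days, and $I_j=\{(j-1)r+1,\dots,jr\}$ the $j$th year.

\begin{condition}[Observation scheme]\label{c:obs}
For $t\in I_j$ and $j=1,\dots,m+1$ we observe
\[
X_t=cx_j+g(W_t),\qquad W_t=Y_t+\lambda\xi_t,\qquad \xi_t=\sum_{k\ge0}\phi_k\eps_{t-k},
\]
where $\lambda\ge0$ and $g\in C^1(\R)$ with $g'>0$. Everything except $(\phi_k)$ and $q$ may depend on $n$.
\begin{enumerate}
\item[(i)] $\phi_k\sim\kappa k^{d-1}$ and $\phi_{k+1}-\phi_k=O(k^{d-2})$ for some $d\in(0,1/2)$ and $\kappa>0$.
\item[(ii)] The $\eps_t$ are independent and centered, their laws are $r$-periodic in $t$, $\sum_{t\in I_1}\E\eps_t^2=r$, and $\|\eps_t\|_q\le C$ for some $q>2$.
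\item[(iii)] $(Y_t)$ is independent of $(\eps_t)$, and the vectors $(Y_t)_{t\in I_j}$, $j\in\Z$, are i.i.d. For every $s>0$, the strong mixing coefficient of $(Y_t)$ at lag $\lceil sr\rceil$ tends to zero.
\item[(iv)] Either $x_j\equiv0$ (no trend), or $|x_j|\le C$, $\sum_{j=1}^mx_j=0$, $\sum_{j=1}^mx_j^2=m$ and $\sum_{j=1}^m|x_{j+1}-x_j|=o(m)$.
\end{enumerate}
\end{condition}

No stationarity within a year is required. Part (i) holds for causal invertible FARIMA coefficients. For normalizing constants $a_r>0$ and $b_r$, put
\[
\psi_n=\frac{g-b_r}{a_r},\qquad U(J)=\max_{t/r\in J}\psi_n(W_t),\qquad V_{j,s}=U\big((j-1+s,j+s]\big),\quad s\in[0,1).
\]
Thus $V_{j,s}$ is the rescaled maximum over the $r$ days that follow date $s$ of year $j$.

\begin{condition}[Max-domain of attraction]\label{c:mda}
There are $1$-periodic measures $\Lambda_z$, $z\in S_\gamma$, on $\R$ with $\Lambda_z((0,1])=\tau(z)$, and a countable $1$-periodic set $\Dc\not\ni0$ containing their atoms, such that
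\[
\PP(U(J)\le z)\to e^{-\Lambda_z(J)}
\]
for all $z\in S_\gamma$ and all $J=(s,s']$ with $s,s'\notin\Dc$. Such intervals are called admissible.
\end{condition}

The measure $\Lambda_z$ describes at which dates the level $z$ tends to be exceeded.

\begin{condition}[Sensitivity and integrability]\label{c:int}
There is a sequence $\sigma_n>0$ such that the following holds, where $\chi_n$ is defined by $\chi_n\circ\psi_n=\sigma_n\psi_n'$.
\begin{enumerate}
\item[(i)] $\rho_n:=\lambda r^{d-1/2}/\sigma_n\to0$.
\item[(ii)] $\chi_n$ converges to a function $\chi$ locally uniformly on $S_\gamma$, and $\chi_n(v)\le C(1+|v|)^\nu$ for some $\nu\ge0$.
\item[(iii)] $\sup_s\|V_{1,s}\|_p\le C$ for some $p>2$ with $\nu/p+1/q<1/2$.
\end{enumerate}
\end{condition}

For $g=\id$ we always take $\sigma_n=a_r$, so that $\chi\equiv1$ and $\nu=0$. Part (i) says that the annual mean of $\lambda\xi$ fluctuates less than the annual maximum of $W$. Scheme (S2) of \cite{BZ} is the case $\lambda=0$, $g=\id$, $x_j\equiv0$, with $Y$ stationary within years.

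\subsection{An extremal types theorem for linear processes}

The first result does not use the above conditions. It allows two-sided filters, oscillating coefficients and infinite variance.

\begin{theorem}\label{th:types}
Let $\eps_t$ be i.i.d.\ with $\E|\eps_0|^{q_0}<\infty$ for some $q_0\in(0,2]$, and centered if $q_0>1$. Let $\xi_t=\sum_{k\in\Z}\phi_k\eps_{t-k}$, where $\phi_k=O(|k|^{-1/q_0-\zeta})$ for some $\zeta>0$, and assume that $\xi_0$ is unbounded above. Put $M_r=\max(\xi_1,\dots,\xi_r)$. If $(M_r-b_r)/a_r$ has a non-degenerate limit distribution $H$, then $H$ is GEV with shape $\gamma\ge0$. If the constants are chosen such that $H=G_\gamma$, then
\begin{equation}\label{eq:rv}
\frac{a_{r'}}{a_r}\to s^\gamma,\qquad \frac{b_{r'}-b_r}{a_r}\to\frac{s^\gamma-1}{\gamma}\qquad\text{whenever } r'/r\to s\in(0,\infty).
\end{equation}
\end{theorem}

The assumption $\zeta>0$ cannot be dropped. For Gaussian innovations and $\phi_k=k^{-1/2}/\log k$, $k\ge2$, the correlations behave like a positive multiple of $1/\log k$, and the limit is the convolution of a Gumbel and a normal law \cite{MY}.

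Unboundedness is automatic if $\sum|\phi_k|=\infty$ and $\eps_0$ is non-degenerate. Then $q_0>1$, so $\eps_0$ takes both signs. Hence $\sum_{|k|\le K}\phi_k\eps_{-k}$ exceeds any given level with positive probability for large $K$, while the independent remainder tends to zero.

By the \emph{stationary linear case} we mean Condition~\ref{c:obs} with $Y=0$, $\lambda=1$, $g=\id$ and i.i.d.\ innovations with a fixed law.

\begin{corollary}\label{cor:auto}
In the stationary linear case, suppose that the normalized maxima of $(\xi_t)$ have a non-degenerate limit. Then Conditions~\ref{c:mda} and~\ref{c:int} hold, with $0\le\gamma\le1/q$ and $\Lambda_z=\tau(z)\Leb$.
\end{corollary}

\subsection{Empirical means of rescaled block maxima}

Let $Q$ be a probability measure on $[0,1)$ with $Q(\Dc)=0$, which weights the starting dates of the blocks. The point mass at $0$ gives disjoint blocks, and $Q=\Leb$ gives sliding blocks. For $f\in C^1(\R)$ with bounded derivative, let
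\[
F_j=F_j(f)=\int f(V_{j,s})\,Q(\mathrm ds),\qquad F_j^\circ=\E[F_j\mid e_{j-1},e_j,e_{j+1}],
\]
where the vectors $e_j=(\eps_t,Y_t)_{t\in I_j}$ are i.i.d. For deterministic weights with $|w_j|\le C$, and with $\bar\xi_j=r^{-1}\sum_{t\in I_j}\xi_t$, put
\[
\GG_n(f,w)=\frac1{\sqrt m}\sum_{j=1}^mw_j(F_j^\circ-\E F_j),\qquad \BB_n(w)=\frac{n^{1/2-d}}m\sum_{j=1}^mw_j\bar\xi_j .
\]
Finally, let $\omega_n=\rho_nm^{d-1/2}$, $\delta_n=m^{-1/2}+\omega_n$ and $\mu(f)=\E[f'(Z)\chi(Z)]$.

\begin{theorem}\label{th:red}
Assume Conditions~\ref{c:obs}--\ref{c:int}.
\begin{enumerate}
\item[(a)] With a remainder whose $L^2$-norm is $o(\omega_n)$,
\[
\frac1m\sum_{j=1}^mw_j(F_j-\E F_j)=m^{-1/2}\GG_n(f,w)+\omega_n\mu(f)\BB_n(w)+o_{L^2}(\omega_n).
\]
\item[(b)] Any finite collection of the variables $\GG_n$ and $\BB_n$, with possibly different $f,w,Q$, has bounded variances. Along any subsequence on which its covariance matrix converges, it converges to the corresponding centered normal law. All covariances between a $\GG_n$ and a $\BB_n$ tend to zero.
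\item[(c)] $\Cov(\GG_n(f,1),\GG_n(\tilde f,1))$ converges to
\[
\Omega_Q(f,\tilde f)=\int_{S_\gamma}\int_{S_\gamma}f'(y)\tilde f'(z)\,G(y)G(z)K_Q(y\vee z)\dd y\dd z,
\]
where, with $l=\Lambda_z((s\wedge s',s\vee s'])$,
\begin{equation}\label{eq:K}
K_Q(z)=\iint\big(e^{l}+e^{\tau(z)-l}-2\big)\,Q(\mathrm ds)Q(\mathrm ds').
\end{equation}
\end{enumerate}
\end{theorem}

Disjoint blocks give $K^{(\djb)}=e^\tau-1$ under any seasonality. Sliding blocks without seasonality give $K^{(\slb)}=2\{(e^\tau-1)/\tau-1\}$. The corresponding forms $\Omega^{(\djb)}$ and $\Omega^{(\slb)}$ are those of \cite{BZ}.

\begin{theorem}\label{th:season}
Assume Condition~\ref{c:mda} with $\gamma<1/2$, and let $f$ be non-constant on $S_\gamma$.
\begin{enumerate}
\item[(a)] We have $K^{(\slb)}\le K_Q\le K^{(\djb)}$ and $0<\Omega_Q(f,f)\le\Omega^{(\djb)}(f,f)$. If all $\Lambda_z$ are concentrated on a single date $s_0+\Z$, then $\Omega_Q=\Omega^{(\djb)}$.
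\item[(b)] If $\Lambda_z=\tau(z)P$ for a non-atomic measure $P$, then $\Omega_Q(f,f)\ge\Omega^{(\slb)}(f,f)$, with equality for $Q=P|_{[0,1)}$. For $Q=\Leb$ the inequality is strict unless $P=\Leb$.
\end{enumerate}
\end{theorem}

Concentration on one date occurs when the daily upper endpoint is a continuous function of the date with a unique maximum, as in \cite{Ste}. The gain from sliding that is observed for such a model at $r=90$ in \cite[Section~4.3]{BZ} therefore has no counterpart in the limit. By (b), every non-trivial proportional seasonality makes the sliding blocks variance of \cite{BZ} too small. That variance is restored if the starting dates follow the seasonal distribution of the extremes.

\section{PWM estimators under seasonality, trend and long memory}\label{sec:pwm}

For a c.d.f.\ $F$ with finite mean and $k\in\{0,1,2\}$, the $k$th PWM is
\begin{equation}\label{eq:beta}
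\beta_k(F)=\int_0^1F^\leftarrow(u)u^k\dd u=\frac1{k+1}\int\{\bm1(z>0)-F^{k+1}(z)\}\dd z .
\end{equation}
Let $\theta(F)$ be the shape, scale and location of the GEV law with the same three PWMs as $F$ \cite{HWW}. It is affine equivariant, and it is a $C^1$ function of the PWMs near those of $G$. Its Jacobian $\bm C$ at that point is invertible and is computed in \cite{BZ}.

Estimate the slope by least squares, $\hat c=m^{-1}\sum_{j=1}^mx_j\max_{t\in I_j}X_t$. Let $\hat\theta=(\hat\gamma,\hat a,\hat b)'$ be $\theta$ applied to the $Q$-weighted empirical distribution of the block maxima of the detrended data $X_t-\hat cx_{\lceil t/r\rceil}$. (For disjoint and sliding blocks, the unbiased PWMs used in \cite{BZ} differ from these by a negligible $O_\PP(a_r/m)$.) Put
\[
\hat H(z)=\frac1m\sum_{j=1}^m\int\bm1(V_{j,s}\le z)\,Q(\mathrm ds),\qquad \bar H=\E\hat H .
\]
We center at $\bar\theta=(\bar\gamma,\bar a,\bar b)'=\theta\big(\bar H((\cdot-b_r)/a_r)\big)$. The standardized difference between $\bar\theta$ and $(\gamma,a_r,b_r)'$ is the usual deterministic bias of the GEV approximation. It tends to zero, and no rate is assumed.

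\subsection{Asymptotic normality}

Let $f_k(v)=\int_0^vG^k(z)\dd z$, and define
\[
\bm N_n=\bm C(\GG_n(f_k,1))_k,\qquad \bm\Sigma_Q=\bm C(\Omega_Q(f_k,f_{k'}))_{k,k'}\bm C',\qquad \bm u=\bm C(\mu(f_k))_k .
\]

\begin{theorem}\label{th:pwm}
Under Conditions~\ref{c:obs}--\ref{c:int},
\begin{equation}\label{eq:main}
\Big(\hat\gamma-\bar\gamma,\ \frac{\hat a-\bar a}{a_r},\ \frac{\hat b-\bar b}{a_r}\Big)'=m^{-1/2}\bm N_n+\omega_n\BB_n(1)\,\bm u+o_\PP(\delta_n),
\end{equation}
where $\bm N_n\dto\mathcal N_3(0,\bm\Sigma_Q)$. If $\chi(v)=\chi_0+\chi_1v$, then $\bm u=(0,\chi_1,\chi_0)'$. If there is a trend, then
\begin{equation}\label{eq:slope}
(\hat c-c)/a_r=m^{-1/2}N_n'+\omega_n\E[\chi(Z)]\,\BB_n(x)+o_\PP(\delta_n),
\end{equation}
where $N_n'\dto\mathcal N(0,\Var Z)$. The terms $\bm N_n$, $N_n'$ and $(\BB_n(1),\BB_n(x))$ are asymptotically independent.
\end{theorem}

For $g=\id$, long memory thus adds the sample mean of $\lambda\xi$ to the location estimate. Shape and scale can keep their classical behavior even when this mean dominates.

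\begin{theorem}\label{th:shape}
In Theorem~\ref{th:pwm}, suppose that $g=\id$, that there is no trend, and that $\rho_n=o(m^{-1/4})$. Suppose also that $\|\bar H-G_n\|=o(m^{-1/4})$ for some c.d.f.s $G_n$ with uniformly bounded densities. Then the remainder in \eqref{eq:main} is $o_\PP(m^{-1/2})$.
\end{theorem}

For $d>1/4$, the condition on $\rho_n$ is compatible with $\sqrt m\,\omega_n=\rho_nm^d\to\infty$.

\subsection{Application: confidence intervals for return levels}\label{sec:rl}

Fix a return period $T>1$ and a covariate value $x_\star$, with $x_\star=0$ if there is no trend. Let $R_T(\theta)$ be the $(1-1/T)$-quantile of the GEV law with parameter $\theta$. Write $z_T$ and $q_T$ for its value and gradient at $(\gamma,1,0)'$, and put
\[
\widehat\RL=\hat cx_\star+R_T(\hat\theta),\qquad \overline\RL=cx_\star+R_T(\bar\theta).
\]

\begin{corollary}\label{cor:rl}
Assume Conditions~\ref{c:obs}--\ref{c:int} with $\chi$ affine and $\chi(z_T)>0$. Let $w_j=\chi(z_T)+x_\star x_j\E[\chi(Z)]$ and
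\[
v_1=a_r^2(q_T'\bm\Sigma_Qq_T+x_\star^2\Var Z)/m,\qquad v_2=a_r^2\omega_n^2\Var\BB_n(w).
\]
Then $(\widehat\RL-\overline\RL)/\sqrt{v_1+v_2}\dto\mathcal N(0,1)$, and $v_2/v_1\asymp\rho_n^2m^{2d}$.
\end{corollary}

Hence a normal interval based on $v_1$ alone has the nominal asymptotic coverage of $\overline\RL$ \emph{if and only if} $\rho_nm^d\to0$. If $\rho_nm^d\to\infty$, its coverage of any deterministic target tends to zero. In the stationary linear case, the criterion reads
\[
n^d=o(r^{1/2}a_r).
\]
The order of the second term is not a defect of the block maxima method.

\begin{proposition}\label{pr:low}
In Condition~\ref{c:obs}, let $\xi$ be a causal invertible FARIMA series whose i.i.d.\ innovations have a fixed density with finite Fisher information. There is $h>0$ such that, for every $n$, every estimator of a quantile of the annual maximum errs by at least $h\lambda n^{d-1/2}$ with probability at least $1/4$, either under $g(w)=w$ or under $g(w)=w+2h\lambda n^{d-1/2}$.
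\end{proposition}

Both variances can be estimated. Let $\hat V_{j,s}$ be the detrended block maxima standardized by $\hat a$ and $\hat b$. Let $\hat f$ be $\sum_k(q_T'\bm C)_kf_k$ with $\gamma$ replaced by $\hat\gamma$. Let $\hat\Gamma_0,\hat\Gamma_1$ be the empirical autocovariances at lags $0$ and $1$ of $\hat F_j=\int\hat f(\hat V_{j,s})Q(\mathrm ds)$, and let $\hat\Gamma$ be the empirical variance of the $\hat V_{j,0}$. Put
\[
\hat v_1=\hat a^2(\hat\Gamma_0+2\hat\Gamma_1+x_\star^2\hat\Gamma)/m .
\]
For $v_2$ we use a two-scale form of the aggregated variance method \cite{TTW}. Regress the first $m$ annual means of $X$ on $(1,x_j)$. Average the residuals over $\lfloor m/k\rfloor$ successive groups of $k$ years, and take the mean square of these averages. Call the result $\hat s_1$ for $k=\lfloor m^{1/3}\rfloor$ and $\hat s_2$ for $k=\lfloor m^{2/3}\rfloor$. Define $\hat d$ by $\hat s_2/\hat s_1=m^{(2\hat d-1)/3}$. With $w_j=1+x_\star x_j$, put
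\[
\hat v_2=\frac{\hat s_2^2}{\hat s_1}\,\hat d(2\hat d+1)\int_0^1\!\!\int_0^1w_{\lceil ms\rceil}w_{\lceil ms'\rceil}|s-s'|^{2\hat d-1}\dd s\dd s'
\]
if $\hat d>0$, and $\hat v_2=0$ otherwise.

\begin{proposition}\label{pr:ci}
In Corollary~\ref{cor:rl}, $\hat v_1/v_1\to1$ in probability. If $g=\id$ and $Y$ is a deterministic seasonal cycle, then also $\hat v_2/v_2\to1$ in probability, and hence
\[
(\widehat\RL-\overline\RL)/\sqrt{\hat v_1+\hat v_2}\dto\mathcal N(0,1).
\]
\end{proposition}

The resulting intervals require no knowledge of the seasonal cycle, the innovation laws or $d$, nor of which variance dominates.

\section{Examples}\label{sec:ex}

\begin{example}[Heavy tails]
Consider the stationary linear case. Let $|\eps_0|$ be regularly varying with index $\alpha>2$, with $\PP(\eps_0>y)/\PP(|\eps_0|>y)$ converging to a positive limit. Choose $h_r$ with $r\PP(|\eps_0|>h_r)\to1$, split the innovations at $\pm h_r$, and center both parts. Bound the maximum by a sum of squares for the large part, and by a sum of $(\alpha+1)$th powers for the small part. Karamata's theorem and \eqref{eq:mz} then give
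\[
\Big\|\max_{1\le t\le r}\Big|\sum_{k>K}\phi_k\eps_{t-k}\Big|\Big\|_2\le Ch_r\Big(\sum_{k>K}\phi_k^2\Big)^{1/2}.
\]
So the Fr\'echet limit for finite moving averages \cite{DR} carries over, and Corollary~\ref{cor:auto} applies with $\gamma=1/\alpha$.
\end{example}

\begin{example}[Gaussian series]
For Gaussian innovations, Berman's theorem \cite{Ber} gives a Gumbel limit with $a_r\asymp(\log r)^{-1/2}$, so Corollary~\ref{cor:auto} applies. The densities of $\bar H$ are uniformly bounded, since a maximum of $r$ jointly Gaussian standard normal variables has density $O(\sqrt{\log r})$ \cite[Theorem~3]{CCK}. Hence Theorem~\ref{th:shape} applies with $G_n=\bar H$ if $m\log^2r=o(r^{2-4d})$.

Now add a cycle $Y_t=a_ry(t/r)$, where $y$ is continuous and $1$-periodic with $\int_0^1e^y=1$. Approximation of $y$ by step functions and Lemma~\ref{l:joint}(a) show that the conditions hold with $\Lambda_z(\mathrm ds)=e^{y(s)-z}\dd s$.
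\end{example}

\begin{example}[Gaussian copulas with any shape $\gamma<1/2$]
Let $W=\lambda\xi$ be a stationary Gaussian series with unit variance. Let $g=(\bar\Phi^{-\gamma}-1)/\gamma$, where $\bar\Phi$ is the standard normal tail, so that the margins are generalized Pareto. Take $a_r=r^\gamma$, $b_r=(r^\gamma-1)/\gamma$ and $\sigma_n=1/u_r$, where $\bar\Phi(u_r)=1/r$. Berman's theorem gives Condition~\ref{c:mda}. At $v=\psi_n(w)$, we have $\chi_n(v)=(1+\gamma v)|\bar\Phi'(w)|/\{u_r\bar\Phi(w)\}$. Mills' ratio yields Condition~\ref{c:int}(ii) with $\chi(v)=1+\gamma v$ and any $\nu>1$.

Further, $V_{1,0}=(E^{-\gamma}-1)/\gamma$ with $E=r\bar\Phi(\max_{t\in I_1}W_t)\le r$. The union bound gives $\PP(E\le y)\le y$. Inequality \eqref{eq:lower} below, applied to $\xi$ with large $q$, gives $\PP(E\ge CN)\le2^{-N}+O(r^{-K})$ for $N\le\log^2r$ and every $K$. So $E$ has bounded moments of all orders above $-1$. Condition~\ref{c:int} follows on choosing $p>2$ with $p\gamma<1$, then $\nu\in(1,p/2)$, then $q$ large.
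\end{example}

\section{Conclusion and discussion}\label{sec:con}

The GEV model remains justified for long memory linear processes, but the classical assessment of its uncertainty does not. Seasonality changes the local variance of sliding blocks estimators. Long memory adds an independent term, which dominates when $\rho_nm^d\to\infty$. Several questions remain open.
\begin{itemize}
\item[(a)] The bias of the GEV approximation has not been quantified. As usual, the intervals cover the exact return level only if this bias is negligible against their length. Their finite-sample accuracy has not been examined.
\item[(b)] Theorem~\ref{th:types} identifies the possible limits, but not their domains of attraction.
\item[(c)] Maximum likelihood estimation, and estimation of $v_2$ for an unknown link $g$, are not covered.
\end{itemize}

\section{Proofs}\label{sec:proofs}

Let $\xi_t^{(\ell)}=\sum_{|k|<\ell}\phi_k\eps_{t-k}$, where $\phi_k=0$ for $k<0$ under Condition~\ref{c:obs}. Let $\Fc_i=\sigma(e_j:j\le i)$ and $\Pi_i=\E[\,\cdot\mid\Fc_i]-\E[\,\cdot\mid\Fc_{i-1}]$. The lemmas used below are proved in Section~\ref{sec:aux}.

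\begin{proof}[Proof of Theorem~\ref{th:types}]
\emph{Step 1: approximation by independent blocks.} Fix $K\in\N$ and a small $\eta>0$. Put $\ell=\lfloor r^{1-\eta}\rfloor$ and $A=r^{\eta(1+1/q_0)}$. Replace $\eps_u$ by $\eps_u\bm1(|\eps_u|\le L_u)$, where $L_u=r^\eta(r+|u|)^{1/q_0}$. The probability that this changes any innovation is at most $2r^{-\eta q_0}\E|\eps_0|^{q_0}$. The truncated variable has mean $O(L_u^{1-q_0})$ and second moment $O(L_u^{2-q_0})$.

For $1\le t\le Kr$ and $|k|\ge\ell$, we have $|k|^{1/q_0}/C\le L_{t-k}\le CA|k|^{1/q_0}$. Hence, in the truncated version of $\xi_t-\xi_t^{(\ell)}$, every summand, the mean and the standard deviation are bounded in absolute value by $CA\ell^{-\zeta}$. Bernstein's inequality and the union bound give
\[
\max_{1\le t\le Kr}|\xi_t-\xi_t^{(\ell)}|=O_\PP(A\ell^{-\zeta}\log r)=o_\PP(r^{-\eta}),
\]
provided $\eta$ is small in terms of $q_0$ and $\zeta$.

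A block of $r$ terms of $\xi^{(\ell)}$ contains $\lfloor r/(4\ell)\rfloor$ i.i.d.\ stretches of length $2\ell$, one of them at its end. Deleting the last stretch changes the maximum only if that stretch has strictly the largest maximum among them. This has probability at most $1/\lfloor r/(4\ell)\rfloor$. Successive shortened blocks are independent. Thus, on an extended probability space,
\begin{equation}\label{eq:couple}
M_{Kr}=\max(M_r^{(1)},\dots,M_r^{(K)})+o_\PP(r^{-\eta})
\end{equation}
with independent copies $M_r^{(i)}$ of $M_r$.

\emph{Step 2: the scale $a_r$ is not too small.} By \eqref{eq:couple}, $(M_{2r}-b_r)/(a_r+r^{-\eta})$ is tight. Since $H$ is non-degenerate, it follows that
\begin{equation}\label{eq:dyad}
a_{2r}+|b_{2r}-b_r|\le C(a_r+r^{-\eta}).
\end{equation}
If $\sum_ja_{2^j}$ were finite, $b_{2^j}$ would converge and $M_{2^j}$ would be tight. But $M_r\to\infty$ almost surely, because $\xi$ is ergodic and unbounded above. Hence $\sum_ja_{2^j}=\infty$.

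Call $r$ good if $a_r\ge r^{-\eta}$. Infinitely many powers of two are good. Along good $r$, \eqref{eq:couple} gives
\begin{equation}\label{eq:HK}
(M_{Kr}-b_r)/a_r\dto H^K,\qquad K\in\N.
\end{equation}
By convergence of types, $H$ is max-stable. We may therefore assume $H=G_\gamma$, and then $a_{2r}/a_r\to2^\gamma$ along good $r$.

Suppose that $\gamma<0$. Using \eqref{eq:dyad} for those $r$ that are not good, we get $a_{2r}\le2^{\gamma/2}a_r+Cr^{-\eta}$ for all large $r$. This contradicts $\sum_ja_{2^j}=\infty$. So $\gamma\ge0$. Then $2r$ is good whenever $r$ is good and large, so all large powers of two are good.

\emph{Step 3: all block sizes.} Let $R$ run through the powers of two. Apply \eqref{eq:HK} to $r=R/2^i$, with the multiples $K$ and $2^i$. This shows that $\PP(M_{sR}\le y)-\PP(M_R\le y)^s\to0$ uniformly in $y$, for $s=K/2^i$. By monotonicity in $s$, we obtain $(M_{r'}-b_R)/a_R\dto G^s$ whenever $r'/R\to s\in(0,\infty)$. Convergence of types yields \eqref{eq:rv} for $r=R$. Any sequence of block sizes $r$ has a subsequence along which $r/R$ converges in $[1,2]$ for suitable powers $R$. Comparing both $r$ and $r'$ with $R$ proves \eqref{eq:rv} in general.
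\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:auto}]
Theorem~\ref{th:types} applies with $q_0=2$, and \eqref{eq:rv} gives Condition~\ref{c:mda}. Since $a_r$ is regularly varying with index $\gamma\ge0$, we have $\rho_n\to0$. Since $M_r=O_\PP(r^{1/q})$, we have $\gamma\le1/q$. It remains to bound $Z_r=(M_r-b_r)/a_r$ in $L^p$ for $2<p<q$. We use Potter's bounds \cite[Appendix~B]{dHF}: for $\eta>0$ and large $r\le r'$,
\[
a_{r'}\ge a_r(r'/r)^{\gamma-\eta}/C,\qquad a_{r'}+|b_{r'}-b_r|\le Ca_r(r'/r)^{\gamma+\eta}.
\]

\emph{Upper tail.} Let $E_j=\max_{t\in I_j}|\E[\xi_t\mid\Fc_{j-2}]|$ and $M_j'=\max_{t\in I_j}(\xi_t-\E[\xi_t\mid\Fc_{j-2}])$. Lemma~\ref{l:far}(b) with $\ell=r$ and Jensen's inequality give $\|E_j\|_q=o(a_r)$. The variables $M_2',M_4',\dots,M_{2N}'$ are i.i.d. The event that $M_j'$ is the last of them to exceed $y$ is independent of $E_j$. Therefore, for large $r$,
\[
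\PP(M_{2Nr}>y-a_r)\ge\tfrac12\{1-\PP(M_1'\le y)^N\}.
\]
Take $y=a_r+b_{2Nr}+z_0a_{2Nr}$, where $G(z_0)>3/4$. For large $r$ and all $N$, the left side is at most $1/4$, so $\PP(M_1'>y)\le1/N$. Since $y\le b_r+Ca_rN^{\gamma+\eta}$ and $p\gamma<1$, the positive part of $Z_r$ is bounded in $L^p$.

\emph{Lower tail.} Let $N\le\log^2r$ and $\ell=\lfloor r/(2N)\rfloor$. By Lemma~\ref{l:far}(b), the event $B=\{\max_{t\in I_1}|\xi_t-\xi_t^{(\ell)}|>a_\ell\}$ has probability at most $CN(\ell^{d-1/2}/a_\ell)^q$. This is $O(r^{-\eta_0})$ for some $\eta_0>0$. The first year contains $N$ independent stretches of $\xi^{(\ell)}$ of length $\ell$. Each has maximum at most $b_\ell-a_\ell$ with probability at most $\PP(M_\ell\le b_\ell)+\PP(B)\le1/2$, for large $r$. Hence
\begin{equation}\label{eq:lower}
\PP(M_r\le b_\ell-2a_\ell)\le2^{-N}+CN(\ell^{d-1/2}/a_\ell)^q .
\end{equation}
By Potter's bounds, $\PP(Z_r\le-CN)\le2^{-N}+Cr^{-\eta_0}$ for $N\le\log^2r$. This bounds the $p$th moment of the negative part outside an event of probability $O(r^{-\eta_0})$. On that event, apply H\"older's inequality: the negative part is at most $(|b_r|+|\xi_1|)/a_r$, whose $L^q$-norm is $O(r^\eta)$ for every $\eta>0$.
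\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:red}]
(a) Let $A_j=\lambda\bar\xi_j/\sigma_n$. Then $m^{-1}\sum_jw_jA_j=\omega_n\BB_n(w)$, and $\|A_j\|_2\le C\rho_n$ because $|\Cov(\xi_t,\xi_{t+h})|\le C(1+h)^{2d-1}$.

Fix $s$ and write $V=V_{j,s}=\psi_n(L)$, where $L$ is the maximum of $W$ over the block. For $k\ge2$, a star indicates that $e_{j-k}$ is replaced by an independent copy. A dagger indicates that all $e_i$, $i\le j-2$, are replaced by further independent copies. Let
\[
D=\frac{\lambda\phi_{kr}}{\sigma_n}\sum_{u\in I_{j-k}}(\eps_u-\eps_u^*),\qquad\text{so that}\quad\|D\|_q\le C\rho_nk^{d-1}.
\]
The maximum commutes with adding a constant and is $1$-Lipschitz in the supremum norm. So Lemma~\ref{l:far} with $\ell=r$ gives
\begin{equation}\label{eq:flat}
\Big\|\frac{L-L^*}{\sigma_n}-D\Big\|_q+\|A_j-A_j^*-D\|_q\le C\rho_nk^{d-2},\qquad \Big\|\frac{L-L^\dagger}{\sigma_n}\Big\|_q\le C\rho_n .
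\end{equation}
Let $h_n=f'\chi_n$. By the mean value theorem, $f(V)-f(V^*)=\Xi\,(L-L^*)/\sigma_n$, where $\Xi$ is a value of $h_n$ between $V$ and $V^*$. Thus $|\Xi|\le C(1+|V|+|V^*|)^\nu$. Define $p'$ by $1/p'+1/q=1/2$, so that $\nu p'<p$. Since $V$, $V^*$ and $V^\dagger$ have the same law, H\"older's inequality gives, uniformly in $s$,
\begin{equation}\label{eq:phys}
\|V-V^*\|_2\le C\rho_nk^{d-1},\qquad\|V-V^\dagger\|_2\le C\rho_n,\qquad\text{and hence}\quad\|F_j-F_j^\circ\|_2\le C\rho_n .
\end{equation}

Let $s\notin\Dc$. Then $V^\dagger\dto Z$, and $h_n\to f'\chi$ locally uniformly on $S_\gamma$. So $\E h_n(V^\dagger)\to\mu(f)$. Moreover, $\Xi-h_n(V^\dagger)\to0$ in probability uniformly in $k$, by \eqref{eq:phys}. By uniform integrability, this also holds in $L^{p'}$.

We have $\Pi_{j-k}f(V)=\E[f(V)-f(V^*)\mid\Fc_{j-k}]$, and likewise for $A_j$. Also, $V^\dagger$ is independent of $\Fc_{j-k}\vee\sigma(D)$. Therefore, up to an error of $L^2$-norm at most $C\rho_nk^{d-2}$,
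\[
\Pi_{j-k}\{f(V)-\mu(f)A_j\}=\E\big[\{\Xi-h_n(V^\dagger)\}D\mid\Fc_{j-k}\big]+\{\E h_n(V^\dagger)-\mu(f)\}\E[D\mid\Fc_{j-k}].
\]
Let $R_j=F_j-F_j^\circ-\mu(f)A_j$, and note that $\Pi_{j-k}F_j^\circ=0$. Integrating over $s$ and using dominated convergence, we find a sequence $\eta_n\to0$ such that
\[
\|\Pi_{j-k}R_j\|_2\le\rho_n(\eta_nk^{d-1}+Ck^{d-2}),\qquad k\ge2 .
\]
For $|k|\le1$, the left side is at most $\|R_j\|_2\le C\rho_n$. Lemma~\ref{l:proj} gives $\|m^{-1}\sum_jw_jR_j\|_2\le C\rho_n(m^{-1/2}+\eta_nm^{d-1/2})=o(\omega_n)$.

For later use, note that \eqref{eq:phys} and Lemma~\ref{l:proj} also give
\begin{equation}\label{eq:lip}
\Big\|\frac1m\sum_{j=1}^mw_j\int\{\Psi(V_{j,s})-\E\Psi(V_{j,s})\}\,Q(\mathrm ds)\Big\|_2\le C\delta_n,
\end{equation}
uniformly over $1$-Lipschitz maps $\Psi$ from $\R$ to $\R$ or to $L^2(\R)$.

(b) Write $\BB_n(w)=\sum_{i\le m}B_i$, where $B_i=\sum_{u\in I_i}y_u\eps_u$ and
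\begin{equation}\label{eq:y}
y_u=n^{-d-1/2}\sum_{t=1}^nw_{\lceil t/r\rceil}\phi_{t-u},\qquad|y_u|\le Cn^{-1/2}(1+|u|/n)^{d-1}.
\end{equation}
Let $p_0=\min(p,q,3)$. Any fixed linear combination of the variables in (b) is a sum of centered $2$-dependent terms $\zeta_i$, $i\le m$, with $\|\zeta_i\|_{p_0}\le Cm^{-1/2}(1+|i|/m)^{d-1}$. So its variance is bounded, and $\sum_i\E|\zeta_i|^{p_0}\le Cm^{1-p_0/2}\to0$. For a $2$-dependent sum of unit variance, a constant times the last sum bounds the Kolmogorov distance to $\mathcal N(0,1)$ \cite[Theorem~2.6]{CS}. The Cram\'er--Wold device gives joint normality. Finally,
\[
\Cov(\GG_n(f,\tilde w),\BB_n(w))=\frac1m\sum_{j=1}^m\tilde w_j\Cov\big(F_j,\sqrt m(B_{j-1}+B_j+B_{j+1})\big).
\]
This tends to zero by Lemma~\ref{l:joint}(b) and dominated convergence in $s$.

(c) Let $s,s'\notin\Dc$, and let $O$ be the overlap of the intervals defining $V_{j,s}$ and $V_{j',s'}$. Apply Lemma~\ref{l:joint}(a) to $O$ and to the two remaining pieces. This gives
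\[
\PP(V_{j,s}\le y,V_{j',s'}\le z)\to G(y)G(z)e^{\Lambda_{y\vee z}(O)}.
\]
By uniform integrability and Hoeffding's covariance identity,
\[
\Cov(f(V_{j,s}),\tilde f(V_{j',s'}))\to\iint f'(y)\tilde f'(z)G(y)G(z)\big(e^{\Lambda_{y\vee z}(O)}-1\big)\dd y\dd z .
\]
For $s\le s'$ and varying $j'$, the only overlaps are one integer translate each of $(s,s']$ and of $(s',s+1]$, and they occur for $|j-j'|\le1$. By \eqref{eq:phys}, $F_j$ may be replaced by the $2$-dependent $F_j^\circ$. Summing over $j'$ and integrating over $s$ and $s'$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:season}]
For admissible $J$, the function $z\mapsto\Lambda_z(J)$ is non-increasing. So both $l$ and $\tau-l$ in \eqref{eq:K} are non-increasing in $z$, and hence continuous. The functions $K_Q-\tau$ and
\[
K^{(\djb)}-K_Q=\iint(e^l-1)(e^{\tau-l}-1)\dd Q\dd Q
\]
are therefore non-negative and non-increasing. Since $K_Q$ vanishes at the upper endpoint of $S_\gamma$, Fubini's theorem gives
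\begin{equation}\label{eq:Om}
\Omega_Q(f,f)=\int_{S_\gamma}\Big(\int_{-\infty}^zf'(y)G(y)\dd y\Big)^2\{-\mathrm dK_Q(z)\}.
\end{equation}
This proves positivity and the upper bounds. Under concentration on one date, $l\in\{0,\tau\}$, so $K_Q=K^{(\djb)}$.

Let $h$ be a smooth function on $[0,1]$ with $h(u)=h(1-u)$ and $h''>0$. Two integrations by parts show that, for $k\ge1$,
\[
h_k:=\int_0^1h(u)\cos(2\pi ku)\dd u=\int_0^1h''(u)\frac{1-\cos(2\pi ku)}{(2\pi k)^2}\dd u>0 .
\]
For i.i.d.\ variables $A,A'$ in $[0,1]$, we thus have
\begin{equation}\label{eq:four}
\E h(|A-A'|)=\int_0^1h+2\sum_{k\ge1}h_k|\E e^{2\pi\mathrm ikA}|^2\ge\int_0^1h,
\end{equation}
with equality if and only if $A$ is uniform. Taking $h(u)=e^{\tau u}+e^{\tau(1-u)}-2$ and $A=\Lambda_z((0,S])/\tau$ with $S\sim Q$ gives $K_Q\ge K^{(\slb)}$.

In (b), $A=P((0,S])$ does not depend on $z$. Apply \eqref{eq:four} to $\partial h/\partial\tau=ue^{\tau u}+(1-u)e^{\tau(1-u)}$. It follows that $K_Q-K^{(\slb)}$ vanishes if $A$ is uniform, and is strictly increasing in $\tau$ otherwise. The variable $A$ is uniform if $Q=P|_{[0,1)}$. For $Q=\Leb$, it is uniform only if $P=\Leb$. Now use \eqref{eq:Om}.
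\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pwm}]
If there is a trend, then $(\hat c-c)/a_r=m^{-1}\sum_jx_j(V_{j,0}-\E V_{j,0})$. So \eqref{eq:slope} is Theorem~\ref{th:red} for disjoint blocks, with $N_n'=\GG_n(\id,x)$. Covariances between different annual maxima vanish in the limit, so $\Var N_n'\to\Var Z$. By stationarity in $j$ and $\sum_jx_j=0$, we have $\Cov(N_n',\bm N_n)=O(1/m)$. Theorem~\ref{th:red}(b),(c) now gives the statements on the joint law.

\emph{Step 1: a quadratic bound.} By Conditions~\ref{c:mda} and~\ref{c:int}(iii), $\bar H\to G$ uniformly and $\beta_k(\bar H)\to\beta_k(G)$. For $h>0$, let $\Delta_h(z)=h^{-1}\int_z^{z+h}(\hat H-\bar H)$. The map that sends $v$ to the function $z\mapsto h^{-1}\int_z^{z+h}\{\bm1(v\le y)-\bm1(0\le y)\}\dd y$ is $h^{-1/2}$-Lipschitz into $L^2(\R)$. So $\E\|\Delta_h\|^2\le C\delta_n^2/h$ by \eqref{eq:lip}. By monotonicity,
\[
\Delta_h(z-h)-\{\bar H(z)-\bar H(z-h)\}\le\hat H(z)-\bar H(z)\le\Delta_h(z)+\{\bar H(z+h)-\bar H(z)\}.
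\]
Since $\int\{\bar H(z+h)-\bar H(z)\}\dd z=h$, we get
\[
\E\|\hat H-\bar H\|^2\le C\delta_n^2/h+4h\sup_z\{\bar H(z+h)-\bar H(z)\}.
\]
Take $h=K\delta_n$, and let first $n$ and then $K$ tend to infinity. This shows that $\E\|\hat H-\bar H\|^2=o(\delta_n)$.

\emph{Step 2: linearization.} Let $\bar f_k(v)=\int_0^v\bar H^k$. By \eqref{eq:beta} and integration by parts,
\[
\beta_k(\hat H)-\beta_k(\bar H)=\int\bar f_k\dd(\hat H-\bar H)+O(\|\hat H-\bar H\|^2).
\]
The Lipschitz constant of $\bar f_k-f_k$ tends to zero. By \eqref{eq:lip}, Step~1 and Theorem~\ref{th:red}(a),
\begin{equation}\label{eq:lin}
\beta_k(\hat H)-\beta_k(\bar H)=m^{-1/2}\GG_n(f_k,1)+\omega_n\mu(f_k)\BB_n(1)+o_\PP(\delta_n).
\end{equation}

\emph{Step 3: detrending.} Let $V_{j,s}(h)$ and $\hat H_h$ be defined from the series $\psi_n(W_t)-hx_{\lceil t/r\rceil}$, and put $\varphi_n(h)=\beta_k(\hat H_h)-\beta_k(\hat H)$. Each $V_{j,s}(h)$ is convex in $h$, and $(k+1)\beta_k(\hat H_h)$ is an average of maxima of $k+1$ of them. So $\varphi_n$ is convex.

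By \eqref{eq:beta}, $\beta_k(F)\le\beta_k(G)+\int f_k\dd(F-G)$ for every $F$. For $F=\hat H$, the two sides differ by $o_\PP(1)$. Also, $V_{j,s}(h)\le V_{j,s}-hx_j+|h||x_{j+1}-x_j|$, and $f_k$ is non-decreasing. Let $\varpi$ be the modulus of continuity of $G^k$. Then, for fixed $h$,
\[
\varphi_n(h)\le-\frac hm\sum_{j=1}^mx_j\int G^k(V_{j,s})\,Q(\mathrm ds)+C|h|\varpi(C|h|)+o_\PP(1).
\]
The first term has mean zero. It is $o_\PP(1)$ by \eqref{eq:lip}, since $G^k$ is a uniform limit of Lipschitz functions. So for every $\eta>0$ there is $h>0$ such that $\varphi_n(\pm h)\le\eta h$ with probability tending to one. On this event, convexity and $\varphi_n(0)=0$ give $|\varphi_n(h')|\le\eta|h'|$ for all $|h'|\le h$. Since $\hat h=(\hat c-c)/a_r=O_\PP(\delta_n)$, we obtain $\varphi_n(\hat h)=o_\PP(\delta_n)$.

Thus \eqref{eq:lin} holds with $\hat H_{\hat h}$ in place of $\hat H$. Equivariance and the delta method give \eqref{eq:main}. If $\chi$ is affine, then $\mu(f_k)$ is the derivative at $t=0$ of the $k$th PWM of $Z+t(\chi_0+\chi_1Z)$. Hence $\bm u=(0,\chi_1,\chi_0)'$.
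\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:shape}]
The assumptions imply that $G_n\to G$ uniformly. Form the variables $V_{j,s}^\dagger$ with a separate set of independent copies for each $j$. They are $2$-dependent in $j$, and their empirical c.d.f.\ $\hat H^\dagger$ has mean $\bar H$. So $\E\|\hat H^\dagger-\bar H\|^2\le5m^{-1}\int\bar H(1-\bar H)\le C/m$. By Lemma~\ref{l:W} and \eqref{eq:phys},
\[
\|\hat H-G_n\|\le\|\hat H^\dagger-G_n\|+O_\PP(\rho_n)=o_\PP(m^{-1/4}).
\]
With $f(v)=\int_0^vG_n^k$, formula \eqref{eq:beta} therefore gives
\[
\beta_k(\hat H)-\beta_k(\bar H)=\int f\dd(\hat H-\bar H)+o_\PP(m^{-1/2}).
\]

Let $D_j=\lambda a_r^{-1}\sum_{i\ge2}\phi_{ir}\sum_{u\in I_{j-i}}\eps_u$, so that $\|D_j\|_2\le C\rho_n$. Let $\tilde F_j=\int f(V_{j,s}-D_j)Q(\mathrm ds)$ and $\Xi_j=\int f'(V_{j,s}^\dagger)Q(\mathrm ds)$. Since $f'$ is Lipschitz uniformly in $n$, Taylor's formula and \eqref{eq:phys} give
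\[
\|F_j(f)-\tilde F_j-\Xi_jD_j\|_1\le C\rho_n^2=o(m^{-1/2}).
\]
Each of the following four sequences, once centered and averaged over $j\le m$, is $o_\PP(m^{-1/2})$.
\begin{itemize}
\item $\tilde F_j-F_j^\circ(f)$ and $D_j-A_j$. Their $L^2$-norms are $O(\rho_n)$. By \eqref{eq:flat}, their projections $\Pi_{j-i}$ are $O(\rho_ni^{d-2})$ for $i\ge2$. So Lemma~\ref{l:proj} applies.
\item $F_j^\circ(f)-F_j^\circ(f_k)$. It is $2$-dependent and tends to zero in $L^2$.
\item $(\Xi_j-\E\Xi_j)D_j$. It is centered with $L^2$-norm $O(\rho_n)$. It is uncorrelated at lags above $2$, because $\Xi_{j'}$ is independent of $(\Xi_j,D_j,D_{j'})$ for $j'\ge j+3$.
\end{itemize}
Finally, $|\E\Xi_j-1/(k+1)|=|\int(\bar H-G_n)\dd G_n^k|=o(m^{-1/4})$, and $m^{-1}\sum_jD_j=o_\PP(m^{-1/4})$. Altogether,
\[
\beta_k(\hat H)-\frac{\omega_n\BB_n(1)}{k+1}-\beta_k(\bar H)=m^{-1/2}\GG_n(f_k,1)+o_\PP(m^{-1/2}).
\]
The first two terms form the $k$th PWM of the sample translated by $-\omega_n\BB_n(1)$. Apply the delta method to that sample and use equivariance.
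\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rl}]
We have $q_T'\bm u=\chi(z_T)$. So Theorem~\ref{th:pwm} gives
\[
(\widehat\RL-\overline\RL)/a_r=m^{-1/2}(q_T'\bm N_n+x_\star N_n')+\omega_n\BB_n(w)+o_\PP(\delta_n).
\]
The matrix $\bm\Sigma_Q$ is positive definite by Theorem~\ref{th:season}(a). The weights have mean $\chi(z_T)$. Hence, for $-2Kn<u\le-Kn$, the coefficients in \eqref{eq:y} satisfy $y_u=n^{1/2-d}\phi_{-u}\{\chi(z_T)+O(1/K)\}$. Taking $K$ large and fixed shows that $\Var\BB_n(w)\asymp1$. Thus $v_2/v_1\asymp m\omega_n^2=\rho_n^2m^{2d}$ and $v_1+v_2\asymp a_r^2\delta_n^2$. Theorem~\ref{th:red}(b), applied along subsequences, completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:low}]
Define $y_1,y_2,\dots$ by $\sum_{u=1}^t\phi_{t-u}y_u=1$ for all $t\ge1$. Their generating function is $(1-z)^{d-1}$ times a rational function without poles in the closed unit disc. So $y_u=O(u^{-d})$. The second model arises from the first by adding $2hn^{d-1/2}y_u$ to $\eps_u$ for $1\le u\le n+r$. By finiteness of the Fisher information, the squared Hellinger distance between the two models is at most $Ch^2n^{2d-1}\sum_{u\le n+r}y_u^2\le Ch^2$. For small $h$, the total variation distance is thus at most $1/2$. The two quantiles differ by $2h\lambda n^{d-1/2}$, so Le Cam's two-point argument gives the claim.
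\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:ci}]
Let $f=\sum_k(q_T'\bm C)_kf_k$. By Theorem~\ref{th:pwm}, $\sup|\hat f'-f'|=o_\PP(1)$, and $|\hat V_{j,s}-V_{j,s}|\le o_\PP(1)(1+|V_{j,s}|)$ uniformly in $j$ and $s$. With \eqref{eq:phys}, this gives $m^{-1}\sum_j(\hat F_j-F_j^\circ)^2=o_\PP(1)$. The $F_j^\circ$ are $2$-dependent and bounded in $L^p$, so their empirical autocovariances obey the weak law of large numbers. By the proof of Theorem~\ref{th:red}(c), $\hat\Gamma_0+2\hat\Gamma_1\to\Omega_Q(f,f)=q_T'\bm\Sigma_Qq_T$. Likewise, $\hat\Gamma\to\Var Z$. This settles $\hat v_1$.

Any $r$ successive innovation variances sum to $r$. Hence, uniformly in $t$ as $h/r\to\infty$,
\[
\Cov(\xi_t,\xi_{t+h})=\sum_{k\ge0}\phi_k\phi_{k+h}\E\eps_{t-k}^2\sim\kappa_1h^{2d-1},\qquad\kappa_1=\kappa^2\int_0^\infty\{y(1+y)\}^{d-1}\dd y .
\]
The covariance is $O((1+h)^{2d-1})$ for all $h$. Therefore
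\begin{equation}\label{eq:varB}
\Var\BB_n(w)=\kappa_1\int_0^1\!\!\int_0^1w_{\lceil ms\rceil}w_{\lceil ms'\rceil}|s-s'|^{2d-1}\dd s\dd s'+o(1).
\end{equation}

Let $k\to\infty$ with $k=o(m)$. Let $\zeta_i$ be $(kr)^{1/2-d}$ times the mean of $\xi$ over the $i$th group of $k$ years. This sequence is stationary and bounded in $L^q$. By Lyapunov's theorem and the covariance formula, its finite-dimensional laws converge to those of a stationary Gaussian sequence. That sequence has variance $\kappa_2=\kappa_1/\{d(2d+1)\}$, and it is ergodic because its covariances tend to zero. Hence
\[
\lim_{K\to\infty}\lim_{n\to\infty}\E\Big|\frac1K\sum_{i=1}^K\zeta_i^2-\kappa_2\Big|=0 .
\]
Splitting into batches of size $K$ shows that the mean of all $\lfloor m/k\rfloor$ squares tends to $\kappa_2$ in $L^1$.

The regression residuals differ from $\lambda\bar\xi_j$ by $O_\PP(\lambda n^{d-1/2})$ uniformly in $j$, which is negligible. So $\hat s_i=\kappa_2\lambda^2(m^{i/3}r)^{2d-1}\{1+o_\PP(1)\}$ for $i=1,2$. It follows that $\hat d\to d$ and $\hat s_2^2/\hat s_1=\kappa_2\lambda^2n^{2d-1}\{1+o_\PP(1)\}$. The integral in \eqref{eq:varB} is bounded away from zero, and it is continuous in $d$ uniformly in $n$. Since $v_2=\lambda^2n^{2d-1}\Var\BB_n(w)$, we obtain $\hat v_2/v_2\to1$.
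\end{proof}

\section{Auxiliary results}\label{sec:aux}

For independent centered variables $\zeta_i$ and $q\ge2$, the Marcinkiewicz--Zygmund inequality gives
\begin{equation}\label{eq:mz}
\Big\|\sum_i\zeta_i\Big\|_q^2\le C_q\sum_i\|\zeta_i\|_q^2 .
\end{equation}

\begin{lemma}[The remote past is flat]\label{l:far}
Assume Condition~\ref{c:obs}(i),(ii), and let $\ell\in\N$.
\begin{enumerate}
\item[(a)] Let $J$ consist of $\ell$ successive integers and let $k\ge2$. With the maximum taken over all $t$ such that $(k-1)\ell\le t-u\le(k+2)\ell$ for every $u\in J$,
\[
\Big\|\max_t\Big|\sum_{u\in J}(\phi_{t-u}-\phi_{k\ell})\eps_u\Big|\Big\|_q\le C\ell^{d-1/2}k^{d-2}.
\]
\item[(b)] With the maximum taken over any $N\ge\ell$ successive days, $\|\max_t|\xi_t-\xi_t^{(\ell)}|\|_q\le C(N/\ell)^{1/q}\ell^{d-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By summation by parts, $|\sum_{u\in J}y_u\eps_u|$ is at most $\max|y_u|+\sum|y_{u+1}-y_u|$ times the largest absolute partial sum of the $\eps_u$ over $J$. By Doob's inequality and \eqref{eq:mz}, the second factor has $L^q$-norm at most $C\sqrt\ell$. In (a), the first factor is at most $C\ell(k\ell)^{d-2}$, uniformly in $t$. This proves (a).

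In (b), adding $q$th powers reduces the claim to $N=\ell$. Let $J_0$ be the set of days and $J_k=J_0-k\ell$. Innovations in $J_0$ do not contribute. For $J_1$, the coefficients are $\phi_{t-u}\bm1(t-u\ge\ell)$, and the first factor is $O(\ell^{d-1})$. By (a), the remaining sets contribute $\sum_{k\ge2}\phi_{k\ell}\sum_{u\in J_k}\eps_u$, up to an error of the required order. By \eqref{eq:mz}, this sum has norm at most $C\ell^{d-1/2}(\sum_kk^{2d-2})^{1/2}$.
\end{proof}

\begin{lemma}[Joint convergence]\label{l:joint}
Assume Conditions~\ref{c:obs}--\ref{c:int}.
\begin{enumerate}
\item[(a)] For finitely many disjoint admissible intervals $J_i$ and $z_i\in S_\gamma$, we have $\PP(U(J_i)\le z_i\text{ for all }i)\to\exp\{-\sum_i\Lambda_{z_i}(J_i)\}$.
\item[(b)] Let $s\notin\Dc$ and let $f$ be Lipschitz. Then $\Cov(f(V_{2,s}),B)\to0$, uniformly over $B=r^{-1/2}\sum_{u=1}^{3r}y_u\eps_u$ with $|y_u|\le1$.
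\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\ell=o(r)$ with $\rho_n(r/\ell)^{1/q+1/2-d}\to0$, and define $U'$ from $W'=Y+\lambda\xi^{(\ell)}$. By Lemma~\ref{l:far}(b), $\max|W_t-W_t'|=o_\PP(\sigma_n)$ over any $O(r)$ successive days. Let $J$ be admissible, $z\in S_\gamma$ and $\eta>0$. Since $\chi_n$ is bounded near $z$, the events $\{U(J)\le z\}$ and $\{U'(J)\le z\}$ can differ only if $U(J)\in(z-\eta,z+\eta]$, apart from an event of vanishing probability. The function $z\mapsto\Lambda_z(J)$ is continuous, as its increments are dominated by a multiple of those of $\tau$. So the two events differ with probability $o(1)$, and we may work with $U'$.

(a) Shorten each $J_i$ at its right end to a smaller admissible interval. In the limit, this changes the probability by at most the total $\Lambda_{z_i}$-mass of the removed pieces. That mass can be made arbitrarily small, because the endpoints are not atoms. The shortened sets of days are separated by a positive multiple of $r$. At lags above $\ell$, the strong mixing coefficients of $W'$ are bounded by those of $Y$, as is seen by conditioning on $(\eps_t)$. So the probability factorizes in the limit.

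(b) Take any sequence of such variables $B$, and let $J=(1+s,2+s]$. Split $\{1,\dots,3r\}$ into $N$ stretches of almost equal length, and write $B=\sum_{i=1}^NB_i$ accordingly. Then $\|B_i\|_q\le CN^{-1/2}$. Let $A_i$ be the event that $\psi_n(W_t')>z$ on some day in the $i$th stretch or in the $\ell$ days after it. Let $E_i$ be the event that no other day with $t/r\in J$ has such an exceedance. Then $E_i$ is independent of $B_i$, and $0\le\bm1_{E_i}-\bm1(U'(J)\le z)\le\bm1_{A_i}$. Hence
\[
|\E[B\bm1(U'(J)\le z)]|\le CN^{-1/2}\sum_i\PP(A_i)^{1-1/q}\le CN^{1/q-1/2}\Big(\sum_i\PP(A_i)\Big)^{1-1/q}.
\]
The extended stretches can be covered by admissible intervals with bounded overlap. So $\limsup_n\sum_i\PP(A_i)\le C\tau(z)$, uniformly in $N$. Letting $N\to\infty$ gives $\E[B\bm1(V_{2,s}\le z)]\to0$. Every weak limit point $(Z,B_\infty)$ of $(V_{2,s},B)$ thus satisfies $\E[B_\infty\mid Z]=0$. Since $1/p+1/q<1$, the products $f(V_{2,s})B$ are uniformly integrable, and the claim follows.
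\end{proof}

\begin{lemma}[Projections]\label{l:proj}
Let $R_j$ be centered, square integrable and $\Fc_{j+1}$-measurable, with values in $\R$ or $L^2(\R)$. Suppose that $\|\Pi_{j-k}R_j\|_2\le\vartheta_k+A(k+2)^{d-1}$ for all $j$ and all $k\ge-1$. Then, for bounded weights,
\[
\Big\|\frac1m\sum_{j=1}^mw_jR_j\Big\|_2\le C\Big(m^{-1/2}\sum_k\vartheta_k+Am^{d-1/2}\Big).
\]
\end{lemma}

\begin{proof}
By orthogonality, $\|\sum_jw_jR_j\|_2^2\le C\sum_{i\le m+1}(\sum_j\|\Pi_iR_j\|_2)^2$. By Young's inequality, the terms $\vartheta_k$ contribute at most $Cm(\sum_k\vartheta_k)^2$. For the other terms, the inner sum is at most $CAm^d(1+|i|/m)^{d-1}$. Its squares add up to $O(A^2m^{2d+1})$.
\end{proof}

\begin{lemma}\label{l:W}
Let $H$ be a c.d.f.\ with density bounded by $K$. Let $V_1,V_2$ be square integrable random variables with c.d.f.s $H_1,H_2$. Then $\|H_1-H\|\le\|H_2-H\|+\sqrt K\,\|V_1-V_2\|_2$.
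\end{lemma}

\begin{proof}
Let $\Psi_u(y)=2\int_{H^\leftarrow(u)}^y\{H(z)-u\}\dd z\ge0$. By Fubini's theorem, $\|H_i-H\|^2=\int_0^1\Psi_u(H_i^\leftarrow(u))\dd u$. Since $\Psi_u$ is non-negative and $\Psi_u'$ is $2K$-Lipschitz, we have $(\Psi_u')^2\le4K\Psi_u$. So $\sqrt{\Psi_u}$ is $\sqrt K$-Lipschitz. Now apply the triangle inequality in $L^2(0,1)$ and the bound $\int_0^1(H_1^\leftarrow-H_2^\leftarrow)^2\le\|V_1-V_2\|_2^2$.
\end{proof}

\end{document}
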